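# Out-coupling arbitrary trains of vector solitons from a BEC with a single time-dependent scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which states of an elongated two-component condensate can be produced by tuning only the interspecies scattering length, uniformly in space. The masses are different, the intraspecies forces are fixed, and the trap is shallow and static. We prove that, generically, every state with the right atom numbers can be reached with any accuracy and in any time. The word "generically" refers to an arbitrarily small modification of either the trap or the initial profile, independent of the target. In particular, a fraction of the atoms arbitrarily close to one can be out-coupled into any number of vector solitons with prescribed velocities, populations and phases. The analysis concerns the one-dimensional Gross-Pitaevskii equations, with no restriction on the strength of the pulses.

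## I. Introduction

Bright matter-wave solitons [1] propagate without spreading, which makes them an attractive output for an atom laser. They can be emitted from a Bose-Einstein condensate (BEC) by changing the interatomic forces in time [2,3] or in space [4].

Feijoo, Paredes and Michinel [5] extended the time-dependent method to mixtures. Their simulations show that a repulsive interspecies pulse, followed by attraction, packs part of a trapped cloud into mirror pairs of outgoing vector solitons. The number, velocities and populations of the solitons are left to modulational instability. For unequal masses, no formula for their number was found.

Stronger results are known when the controls have a spatial profile. Transitions between trapped modes have been optimized numerically [6]. With several modulated potentials, one can approximately imprint arbitrary phases [7] and reach arbitrary states in short time. The latter is known for linear equations [8] and, recently, for the nonlinear equation on a ring [9]. Those proofs start from the known profiles of the control potentials. An interspecies scattering length has no such profile, since the potential it creates for one species is the density of the other.

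Here we show that this single parameter generically suffices to steer both wave-functions independently, on the whole line and in arbitrarily short time. The partial and uncontrolled conversion of [5] is thus replaced by an almost complete conversion into a prescribed output. We know of no earlier result of this kind for the coupled equations.

Several ingredients are borrowed. The reduction of state control to phase imprinting and transport follows Beauchard and Pozzoli [8]. Our echo limit is a self-consistent version of a limit of Duca and Nersesyan [7], and its generator is the nonlinear quantum pressure found by averaging in [10,11]. Modulated interactions are known to amplify density waves and eject fast atoms [12]. Generic potentials are customary in quantum control [13]. The new step is to use the ejection to remove a shaped, very small amount of one species between two large opposite pulses. The pulses then cancel, except for a chosen phase on the other species.

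Section II presents the equations and the main theorem. Section III shows how to amplify and displace a weak density ripple, and section IV turns the ripple into a phase. Section V completes the proof, applies it to solitons and discusses its physical limitations.

## II. GPEs, traps and initial states

We use the dimensionless Gross-Pitaevskii equations (GPEs) of [5], writing $x,t$ for their $\eta,\tau$:

$$
i\partial_t\psi_j=-\frac{\kappa_j}{2}\psi_j''+f\psi_j+g_{jj}\rho_j\psi_j+u(t)\rho_l\psi_j .\tag{1}
$$

Throughout, $j=1,2$, the index $l=3-j$ labels the other species, and $\rho_j=|\psi_j|^2$. Species 1 is the lighter one, so $\kappa_1=1$ and $\kappa_2=\kappa=m_1/m_2<1$. The real constants $g_{11},g_{22}$ are arbitrary. A *control* is a piecewise constant function $u=g_{12}(t)$. We write $\|\cdot\|$ for the $L^2$ norm and $H^r$ for the Sobolev spaces.

The trap is $f=f_0+v$, where $f_0$ is any real Schwartz function. Up to an irrelevant constant, the trap of [5] is $f_0=-\tilde V_0e^{-x^2/\tilde L^2}$. Fix an integer $q\ge1$ and a bounded interval $I$, however short. The static perturbation $v$ belongs to the Banach space $X$ of real $C^q$ functions vanishing outside $I$.

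A state $\psi^0$ is called *steerable* if the following holds. For every $T>0$, every $\epsilon>0$ and every $\psi^{\rm f}\in L^2$ with $\|\psi_j^{\rm f}\|=\|\psi^0_j\|$, there is a control such that the solution starting at $\psi^0$ satisfies $\|\psi(T)-\psi^{\rm f}\|<\epsilon$.

A property is *generic* if it holds on a countable intersection of open dense sets. By Baire's theorem, such an intersection is dense.

**Theorem.**

*(a) For generic $v\in X$, every Schwartz state with $\psi^0_1\psi^0_2\ne0$ almost everywhere is steerable.*

*(b) For $v=0$, a generic state in $H^q$ is steerable.*

Part (a) covers the exact Gaussian initial profiles of [5], and part (b) covers its exact Gaussian trap. Some perturbation is necessary, because an even state in an even trap stays even. The assumption $\kappa\neq1$ is also needed in (a): if $\kappa=1$ and $g_{11}=g_{22}$, the relation $\psi_1=\psi_2$ is preserved.

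Let $\Phi_t$ be the evolution with $u=0$, and $U_t$ the free linear evolution. We use three standard facts [14]. They follow, as for one species, from the Strichartz estimates and the bound

$$
\|u\rho_l\psi_j\|_{L^1_tL^2_x}\le\|u\|_{L^2_t}\|\psi_l\|^2_{L^4_tL^\infty_x}\|\psi_j\|_{L^\infty_tL^2_x}.
$$

- **(F1)** Eq. (1) is globally well posed in $L^2$ and conserves each $\|\psi_j\|$. On bounded time intervals, the solution is Lipschitz, on bounded sets, in the initial state, in $f\in L^\infty$, in $u\in L^2$, and in a source term in $L^1_tL^2_x$.
- **(F2)** For $t\le1$, $\|\Phi_t\psi-U_t\psi\|\le Ct^{1/2}$. For given $\kappa$ and $g_{jj}$, the constant depends only on $\|\psi\|$ and $\|f\|_\infty$.
- **(F3)** For smooth $v$ and integer $r\ge1$, $\Phi_t$ is a homeomorphism of $H^r$, and $\Phi_t\psi$ is jointly continuous in $(t,\psi)$.

## III. Amplifying ripples with a time-dependent interspecies scattering length

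### A. Kicks and echoes

Define the *kick* $K_\sigma$, for real $\sigma$, and the *echo* $\Gamma_\gamma$, for $\gamma>0$, by

$$
(K_\sigma\psi)_j=e^{-i\sigma\rho_l}\psi_j,\qquad(\Gamma_\gamma\psi)_j=e^{i\gamma Q_j}\psi_j,\qquad
Q_j=\kappa_l(\rho_l\rho_j')'-\frac{\kappa_j}{2}(\rho_l')^2 .\tag{2}
$$

Neither changes the densities.

**Lemma 1.** *In a smooth trap, kicks and echoes can be approximated in $L^2$, uniformly on compact subsets of $H^5$, by controls of arbitrarily short duration.*

*Proof.* Take $u=\sigma/t_0$ during a time $t_0$. The functions $e^{-i\sigma\rho_l t/t_0}\psi_j$ solve (1) up to a residual that is bounded in $H^1$. Since $H^1$ is an algebra and $\int|u|\,dt=|\sigma|$, Gronwall's inequality gives an error $O(t_0)$.

For the echo, we show that $K_{-\sigma}\Phi_{\gamma/\sigma^2}K_\sigma\to\Gamma_\gamma$ as $\sigma\to\infty$. Let $\rho_j$ denote the initial densities. Write the solution between the kicks as $e^{-i\sigma\rho_l}a_j$ and set $\xi=\sigma^2t$. Then

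$$
\partial_\xi a_j=-\frac{i\kappa_j}{2}(\rho_l')^2a_j+\frac{\kappa_j}{\sigma}\Big(\rho_l'a_j'+\frac{\rho_l''}{2}a_j\Big)+\frac{i}{\sigma^2}\Big(\frac{\kappa_j}{2}a_j''-fa_j-g_{jj}|a_j|^2a_j\Big).
$$

The energy estimate, with one integration by parts in the transport term, bounds $a_j$ in $H^2$ for $\xi\le\gamma$, uniformly for large $\sigma$. Hence $a_j\to e^{-i\kappa_j\xi(\rho_l')^2/2}\psi_j$ in $L^2$, and in $H^1$ by interpolation.

The same equation gives $\sigma\partial_\xi|a_j|^2=\kappa_j(\rho_l'|a_j|^2)'+O(1/\sigma)$ in $L^2$. At $\xi=\gamma$, therefore,

$$
\sigma(|a_l|^2-\rho_l)\to\gamma\kappa_l(\rho_l\rho_j')'\quad\text{in }L^2 .
$$

The state after the second kick is $e^{i\sigma(|a_l|^2-\rho_l)}a_j$, which tends to $(\Gamma_\gamma\psi)_j$. ∎

Finite sequences of kicks, echoes and flights $\Phi_t$ can be approximated too, provided the states stay in $H^5$. One chooses the approximating controls from last to first and uses (F1).

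### B. The seed

Set $M=q+3$ and $s=2M+5$. Let $v_0\in X$ be smooth, and add to it

$$
v_k=k^{2-M}\chi(x)\cos kx,\tag{3}
$$

where $\chi$ is real, smooth and supported in $I$. As $k\to\infty$, $v_k\to0$ in $X$.

We compare a state $b+w$, evolving in the trap $f_0+v_0+v_k$, with a reference state $b$, evolving in $f_0+v_0$. Both may depend on $k$. In the rest of this section, $O$ and $o$ refer to the norm

$$
\|w\|_r=\|(1-k^{-2}\partial_x^2)^{r/2}w\|,
$$

with integer $r\ge1$. It is preserved by $U_t$. The Leibniz rule and the Sobolev inequality give

$$
\|w'\|_{r-1}\le k\|w\|_r,\qquad\|aw\|_r\le C\|a\|_{H^r}\|w\|_r,\qquad\|w\tilde w\|_r\le Ck^{1/2}\|w\|_r\|\tilde w\|_r .\tag{4}
$$

Also $\|ae^{\pm ikx}\|_r\le C\|a\|_{H^r}$, and for species $j$

$$
U_t(ae^{\pm ikx})=e^{\pm ikx-i\kappa_jk^2t/2}\,(U_ta)(x\mp\kappa_jkt).\tag{5}
$$

We say that $b+w$ *carries the ripple* $(m,d)$ if $b$ converges in $H^r$, $w=O(k^{-m})$, and

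$$
|b_j+w_j|^2-|b_j|^2=k^{-m}\,{\rm Re}(d_je^{ikx})+o(k^{-m}),\tag{6}
$$

with $d_j\in H^r$ independent of $k$. In formulas for $d$, the symbols $b_j$ and $\rho_j$ stand for the limiting reference state and its densities.

**Lemma 2.** *Suppose that initially $w=0$ and $b$ converges in $H^s$. Let the flight time be a fixed $\tau>0$, or $k^{-1/2}$. After the flight, with $r=s-4$, the state carries the ripple*

$$
m=M,\qquad d_j=-4\chi\rho_j/\kappa_j .\tag{7}
$$

*Proof.* For $u=0$ the species decouple, so we omit the index on $b$ and $w$. We have

$$
i\partial_tw+\frac{\kappa_j}{2}w''-Lw=v_kb+n(w),\qquad Lw=(f_0+v_0+2g_{jj}|b|^2)w+g_{jj}b^2w^* .
$$

Here $n(w)$ contains $v_kw$ and the quadratic and cubic terms. By (4), it is $o(k^{-M})$ as long as $w=O(k^{-M})$.

Look for a forced response

$$
W=\sum_\pm\sum_{p=0}^2k^{-M-p}a_p^\pm(t,x)e^{\pm ikx}.
$$

The leading term on the left of the equation is $-\kappa_jk^2W/2$. Matching powers of $k$ thus gives $a_0^\pm=-\chi b/\kappa_j$ and then determines $a_1^\pm,a_2^\pm$ algebraically. The residual in the linear equation is $O(k^{-M-1})$ and involves at most four spatial derivatives of $b$.

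To correct the initial value, subtract $z=U_tW(0)$. By (5), $z$ consists of packets displaced by $\pm\kappa_jkt$. The function $b$ and the coefficients of $L$ lie in compact subsets of $H^r$. Hence $Lz$ and $b^*z$ are $o(k^{-M})$ whenever $kt\to\infty$. By dominated convergence, the time integral of $\|Lz\|_r$ is also $o(k^{-M})$.

Duhamel's formula and Gronwall's inequality now give $w=W-z+o(k^{-M})$. At the final time the density difference is $2{\rm Re}(b^*W)+o(k^{-M})$, which is (7). ∎

### C. Amplification and displacement

An echo converts a density ripple into a larger phase ripple. A short flight converts it back into density, as in the Talbot effect.

Fix $\theta>0$. From now on, $k\to\infty$ along a sequence on which $e^{i\kappa_jk\theta/2}\to1$ for both species. Such a sequence exists by Dirichlet's approximation theorem.

Suppose that the state carries a ripple $(m,d)$, with $m\ge1$ and $r\geq3$. For fixed $\lambda>0$, the phases that $\Gamma_{\lambda/k}$ imprints on $b+w$ and on $b$ differ by

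$$
\delta\varphi_j=-\lambda k^{1-m}\kappa_l\rho_l\,{\rm Re}(d_je^{ikx})+o(k^{1-m})\tag{8}
$$

in the norm $\|\cdot\|_{r-2}$. The displayed term comes from $\kappa_l\rho_l\rho_j''$ in (2). By (4), the other linear terms are $O(k^{-m})$ and the quadratic ones are $O(k^{3/2-2m})$.

**Lemma 3.** *Let the state carry the ripple $(m,d)$, with $2\le m\le M$. Each of the following operations produces a ripple $(m-1,\tilde d)$. It lowers $r$ by two and leaves the limiting reference state unchanged.*

*(i) The operation $\Phi_{2\alpha/k^2}\Gamma_{1/k}$, with $\alpha>0$, gives*

$$
\tilde d_j=-2\kappa_l\sin(\kappa_j\alpha)\,\rho_1\rho_2\,d_j .\tag{9}
$$

*(ii) For $m=2$, the operation $\Phi_{\theta/k}\Gamma_{1/k}$ gives*

$$
\tilde d_j(x)=-i\kappa_l\big[b_j^*(x)(\rho_lb_jd_j)(x-\kappa_j\theta)-b_j(x)(\rho_lb_j^*d_j)(x+\kappa_j\theta)\big].\tag{10}
$$

*Proof.* The echo strength and the flight time tend to zero, so $b$ keeps its limit in $H^{r-2}$. Since $m\ge2$, Eq. (4) allows us to linearize $e^{i\delta\varphi_j}$. After the echo,

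$$
w_j=ib_j\,\delta\varphi_j+o(k^{1-m}).
$$

During a flight of duration $t$, Duhamel's formula gives

$$
w(t)=U_tw(0)+O\big(t\,k^{1-m}+t\,k^{2-M}\big).
$$

The error is $o(k^{1-m})$ in both cases. Apply (5) to the two exponentials in (8) and compute $2{\rm Re}(b_j^*w_j)$.

In case (ii), the displacements are $\pm\kappa_j\theta$ and the common phase factor tends to one, which gives (10). In case (i), the displacements tend to zero and the common factor is $e^{-i\kappa_j\alpha}$. Since $2{\rm Re}(-ie^{-i\kappa_j\alpha})=-2\sin(\kappa_j\alpha)$, we obtain (9). ∎

The sine in (9) distinguishes the species. With $\alpha=\pi$, only the ripple of the heavier one survives at leading order.

## IV. Writing phases on matter with matter

Translate the origin so that $I\supset[-2\delta,2\delta]$ for some $\delta>0$. Put $h=\kappa\delta/2$ and define the cells $C_y=(y-h,y+h)$.

Take $\theta\ge\delta$, and $\chi$ supported in one of the two cells $C_{\pm\delta}$. The *imprint* $E$ with parameters $(\chi,\theta,\alpha)$ is the map $(E\psi)_l=e^{iS_j}\psi_l$, where

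$$
S_j(x)=\frac{(2\kappa_l)^{2M}}{\kappa_j^2}\sin^{2M-4}(\kappa_j\alpha)\,(\rho_1\rho_2)^2(x)\sum_\pm\big[\chi^2\rho_j(\rho_1\rho_2)^{2M-2}\big](x\pm\kappa_j\theta).\tag{11}
$$

Imprints preserve the densities and are homeomorphisms of each $H^r$, $r\geq1$. They are continuous on $L^2$, by dominated convergence along almost everywhere convergent subsequences.

We only use a countable family of imprints. Its parameters are $\alpha\in\{\pi/2,\pi\}$, $\theta=(2nh+\delta)/\kappa_j$ with $n=0,1,\dots$ and $j=1,2$, and $\chi$ in countable, uniformly dense subsets of the real functions in $C_c^\infty(C_{\pm\delta})$.

A *program* is a map

$$
F=P_2\Phi_\tau P_1,
$$

where $P_1,P_2$ are finite, possibly empty, products of imprints, and $\tau\ge0$ is rational. It depends on the trap through $\Phi_\tau$. There are countably many programs.

### A. A shallow hole between two kicks

The sequence that produces an imprint is, read from right to left,

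$$
K_\sigma\;\Phi_{k^{-1/2}}\Gamma_{\lambda/k}\;\Phi_{\theta/k}\Gamma_{1/k}\;\big(\Phi_{2\alpha/k^2}\Gamma_{1/k}\big)^{M-2}K_{-\sigma},\qquad\sigma=2/\lambda^2 .\tag{12}
$$

**Lemma 4.** *Let the input carry the ripple (7), with $r=2M+1$ and limiting reference state $\zeta$. Then the $L^2$ distance between the output of (12) and $E\zeta$ tends to zero when first $k\to\infty$ and then $\lambda\to0$. The second limit is uniform for $\zeta$ bounded in $H^1$.*

*Proof.* The first kick preserves the densities and, by (4), the bound $w=O(k^{-M})$. The ripple is therefore unchanged, and the limiting reference state becomes $b=K_{-\sigma}\zeta$.

Apply Lemma 3(i) $M-2$ times and Lemma 3(ii) once. The result is a ripple $(1,d)$ with $r=3$. The two terms of (10) have disjoint supports, because $\kappa_j\theta>h$. Hence $\beta_j=\kappa_l\rho_l|d_j|$ depends only on the densities, and not on $\sigma$. Combining (7), (9) and (10) gives

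$$
\rho_j\beta_j^2=S_j .
$$

By (8), the state after the last echo is, up to $o(1)$ in $L^2$,

$$
b_j\exp\big[-i\lambda\kappa_l\rho_l{\rm Re}(d_je^{ikx})\big]=b_j\sum_{n\in\mathbb Z}c_{j,n}(x)e^{inkx}.
$$

The coefficients do not depend on $k$. In terms of Bessel functions, $c_{j,0}=J_0(\lambda\beta_j)$ and $|c_{j,n}|=|J_n(\lambda\beta_j)|$, so the series converges uniformly.

By (F2), the last flight may be replaced by free evolution. By (5), it displaces the $n$th term by $n\kappa_j\sqrt k$. The state thus converges in $L^2_{\rm loc}$ to $J_0(\lambda\beta_j)b_j$.

The final kick acts pointwise and is continuous on $L^2_{\rm loc}$. The output therefore converges locally, and weakly in $L^2$, to

$$
\zeta^\lambda_j=J_0(\lambda\beta_j)\exp\Big(i\sigma\rho_l\big[1-J_0^2(\lambda\beta_l)\big]\Big)\zeta_j .\tag{13}
$$

Since the norm is conserved, its squared distance to $E\zeta$ tends to $2\|\zeta\|^2-2{\rm Re}\langle\zeta^\lambda,E\zeta\rangle$.

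Finally, $1-J_0^2(y)=y^2/2+O(y^4)$ and the $\beta_j$ are bounded. With $\sigma=2/\lambda^2$, this gives $\|\zeta^\lambda-E\zeta\|=O(\lambda^2)$. ∎

The ejected fraction of the atoms is of order $\lambda^2$, while the phase left behind is of order one.

### B. One trap serves for all programs

**Lemma 5.** *For generic $v\in X$, the following holds for every Schwartz state $\psi$, every program $F$ and every $\epsilon>0$. Some control of duration less than $\tau+\epsilon$ takes $\psi$ to within $\epsilon$ of $F\psi$. For $v=0$, the same holds for generic $\psi\in H^q$.*

*Proof.* Let $\mathcal K\subset H^s$ be compact. Let $\mathcal O(F,\mathcal K,\epsilon)$ be the set of $v$ for which one such control works for all $\psi\in\mathcal K$. This set is open, by (F1), the continuity of imprints and compactness.

We prove that it is dense by induction on the number of factors of $F$. For the identity there is nothing to prove. To append the flight $\Phi_\tau$, append $u=0$ to the control and use (F1).

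To append an imprint $E$, fix an open ball in $X$ and a smooth $v_0$ in it. Consider any convergent sequence $\psi^k\in\mathcal K$.

Suppose first that $F$ contains a flight with $\tau>0$. Then $F\psi^k$, computed with $v_0+v_k$, carries the ripple (7) relative to the same state computed with $v_0$. Indeed, Lemma 2 gives this at the end of the flight. The later imprints preserve the densities and, by (4), the bound on $w$. If instead $\tau=0$, we create the ripple by inserting a flight of duration $k^{-1/2}$ after $F$.

In both cases Lemma 4 applies. It does so along every convergent sequence in $\mathcal K$, so its conclusion is uniform on $\mathcal K$. Fix $\lambda$ small, and then $k$ large enough that $v_0+v_k$ also lies in the ball. The $M$ echoes in (12) leave the states in $H^{s-2M}=H^5$. Lemma 1 therefore gives a control of duration less than $\epsilon/2$ which, for $v=v_0+v_k$, takes $F\psi$ to within $\epsilon$ of $EF\psi$ for all $\psi\in\mathcal K$.

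By continuity, this fixed control still works if $v$ and its input are changed by less than some $\epsilon'<\epsilon/2$. By induction, the ball contains an element of $\mathcal O(F,\mathcal K,\epsilon')$ within $\epsilon'$ of $v_0+v_k$. Concatenating the two controls shows that this element belongs to $\mathcal O(EF,\mathcal K,\epsilon)$.

The sets $\mathcal K_n=\{\psi:\|\psi\|_{H^{s+1}}+\|x\psi\|\le n\}$ are compact in $H^s$ and cover the Schwartz states. Intersecting $\mathcal O(F,\mathcal K_n,1/n)$ over all $F$ and $n$ proves the first assertion.

For the second, set $v=0$ and let $\mathcal O(F,\epsilon)\subset H^q$ be the open set of initial states for which a suitable control exists. The induction is the same, except for the origin of the ripple. Given $\psi\in H^s$, put

$$
b=F\psi,\qquad w_j=-\frac{2}{\kappa_j}k^{-M}\chi b_j\cos kx .
$$

Then $b+w$ carries the ripple (7), and $w\to0$ in $H^q$. Since $F$ is a homeomorphism of $H^q$, the initial states $F^{-1}(b+w)$ tend to $\psi$. They play the role of $v_0+v_k$ above. Lemmas 3 and 4 remain valid, since their proofs use $v_k$ only as an error term. ∎

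### C. Arbitrary phases

**Lemma 6.** *Let $\psi\in L^2$, $Z=\{\rho_1\rho_2=0\}$ and $R>0$. There is a set $Z^*$, the union of $Z$ and finitely many translates of $Z\cap I$, with the following property. For any real measurable $\varphi_1,\varphi_2$, products of imprints applied to $\psi$ approximate $(e^{i\varphi_1}\psi_1,e^{i\varphi_2}\psi_2)$ in $L^2([-R,R]\setminus Z^*)$. The translations depend on $R$ but not on $\psi$.*

*Proof.* Cover $[-R,R]$, up to finitely many points, by cells $C_y$ with $y\in2h\mathbb Z$. We first adjust the phase of $\psi_2$, using $S_j$ with $j=1$ and $\alpha=\pi/2$. The cells are treated in order of increasing $|y|$.

For $y\ge0$, take $\chi$ supported in $C_{-\delta}$ and $\kappa_j\theta=y+\delta$. On $C_y$, Eq. (11) reads

$$
S_j(x)=A(x)\,\chi^2(x-y-\delta).
$$

Here $A$ does not depend on $\chi$. It is positive and finite almost everywhere, except where $x\in Z$ or $x-y-\delta\in Z$. These exceptional points go into $Z^*$.

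The phase correction still needed on $C_y$ can be taken in $[0,2\pi)$. It is therefore produced by a finite measurable $\chi$, which is an almost everywhere limit of functions in our countable family. By dominated convergence, the error on $C_y\setminus Z^*$ can be made arbitrarily small.

The rest of $S_j$ is supported in $C_{-y-2\delta}$, which lies beyond all cells already treated. For $y<0$ we use the mirror construction. Thus no step spoils an earlier one.

Now repeat the sweep with $j=2$ and $\alpha=\pi$. Since $\sin\kappa\pi\ne0$, this adjusts the phase of $\psi_1$. Since $\sin\pi=0$, it leaves $\psi_2$ unchanged. ∎

## V. Creating arbitrary states and soliton trains

### A. Proof of the theorem

Take $v$ and $\psi^0$ as in Lemma 5, with $\rho_1\rho_2>0$ almost everywhere. In case (b) this extra condition is generic. Indeed, the states for which $Z\cap[-n,n]$ has measure less than $1/n$ form an open set in $H^q$. That set is dense, because it contains every pair of nonzero analytic functions in $H^q$.

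By density, we may assume that the target moduli $\tilde a_j=|\psi^{\rm f}_j|$ are positive Schwartz functions.

*Moving the atoms.* Choose positive Schwartz functions $a_j$, arbitrarily close to $|\psi^0_j|$ in $L^2$, with $\|a_j\|=\|\tilde a_j\|$ and $a_j=\tilde a_j$ outside a compact set. Define $Y_j$ by

$$
\int_{-\infty}^{Y_j(x)}\tilde a_j^2=\int_{-\infty}^xa_j^2 .
$$

It is a smooth increasing diffeomorphism, equal to the identity outside a compact set.

Let $\Theta_j'=Y_j-x$ and consider the free evolution of $a_je^{i\Theta_j/(\kappa_j\tau)}$. In the time variable $\xi=t/\tau$, the classical rays are $x+\xi(Y_j(x)-x)$. They do not cross for $0\le\xi\le1$. The eikonal and transport equations therefore have smooth solutions independent of $\tau$. The amplitude $A_j(\xi,x)$ goes from $a_j$ to $\tilde a_j$, by the definition of $Y_j$.

This WKB solution leaves a residual of norm $\kappa_j\tau\|A_j''\|/2$. Together with (F2), this shows that after $\Phi_\tau$ the moduli are $\tilde a_j+O(\tau^{1/2})$ in $L^2$.

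By Lemma 6, with $Z$ of measure zero and $R$ large, a product of imprints takes $\psi^0_j$ arbitrarily close to $|\psi_j^0|e^{i\Theta_j/(\kappa_j\tau)}$. Using (F1), we obtain states $\zeta^n=\Phi_{\tau_n}P_1^{(n)}\psi^0$ with $\tau_n\to0$ and $|\zeta^n_j|\to\tilde a_j$ in $L^2$.

*Fixing the phases.* Choose $R$ so that the target has small norm outside $[-R,R]$. Since $\tilde a_j>0$, the zero sets of $\zeta_1^n\zeta_2^n$ have measure tending to zero in every bounded interval. The same is then true of the sets $Z^*$ in Lemma 6.

For large $n$, both $\zeta^n$ and the target thus have small norm outside $[-R,R]\setminus Z^*$. On that set, Lemma 6 gives a product $P_2$ that matches their phases. Hence programs with arbitrarily small $\tau$ approximate the target. By Lemma 5, so do controls of arbitrarily short duration.

*Fixing the time.* Apply this result to the target $\Phi_{-T}\psi^{\rm f}$, and set $u=0$ for the remaining time. Continuity of the flow in time and in the initial state completes the proof. ∎

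### B. Complete out-coupling of vector solitons

Take $g_{11},g_{22}\ge0$, as in the emission protocol of [5], and a constant attraction $u=\hat g<0$. Solitons bound by the interspecies force are well known [15]. Their real profiles satisfy

$$
\mu_j\phi_j=-\frac{\kappa_j}{2}\phi_j''+g_{jj}\phi_j^3+\hat g\,\phi_l^2\phi_j .\tag{14}
$$

We first check that any populations $p_1,p_2>0$ are possible when $\hat g$ is sufficiently negative. Put

$$
\mathcal T_j=\frac{\kappa_j}{2}\|\phi_j'\|^2,\qquad \mathcal I_j=g_{jj}\int\phi_j^4,\qquad \mathcal W=\hat g\int\phi_1^2\phi_2^2 ,
$$

and minimize $\mathcal H=\sum_j(\mathcal T_j+\mathcal I_j/2)+\mathcal W$ subject to $\|\phi_j\|^2\le p_j$.

The inequality $\int\phi^4\le\|\phi\|^3\|\phi'\|$ bounds minimizing sequences in $H^1$. Symmetric decreasing rearrangement does not increase $\mathcal H$ and makes them precompact in $L^4$. A minimizer therefore exists. Stationarity under norm-preserving dilations gives $\mathcal H=-(\mathcal T_1+\mathcal T_2)$.

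Suppose that $\|\phi_j\|^2<p_j$. Varying the amplitude of $\phi_j$ gives $\mathcal T_j+\mathcal I_j+\mathcal W=0$, so $\mathcal H\ge-\mathcal I_j/2$. Consequently,

$$
|\mathcal H|\le\tfrac12g_{jj}p_j^{3/2}\big(2|\mathcal H|/\kappa_j\big)^{1/2}.
$$

This fails for large $|\hat g|$, since the minimum tends to $-\infty$. Both constraints are then saturated, and the minimizer solves (14).

**Corollary.** *Let $\psi^0$ be steerable. Choose any number $n$ of solitons, distinct nonzero velocities $c_\nu$, phases $\omega_{j\nu}$, and populations $p_{j\nu}>0$ with $\sum_\nu p_{j\nu}=\|\psi_j^0\|^2$. Take $\hat g$ negative enough for the corresponding profiles $\phi_{j\nu}$ to exist, and set*

$$
\Sigma_j(t,x)=\sum_{\nu=1}^n\phi_{j\nu}\big(x-c_\nu(t+D)\big)\exp i\Big(\frac{c_\nu x}{\kappa_j}-\frac{c_\nu^2t}{2\kappa_j}-\mu_{j\nu}t+\omega_{j\nu}\Big).
$$

*For any $\epsilon,T,T_*>0$ and all sufficiently large $D$, there is a control, equal to $\hat g$ after time $T$, such that*

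$$
\|\psi(T+t)-\Sigma(t)\|<\epsilon\qquad\text{for }0\le t\le T_* .\tag{15}
$$

*Proof.* Each summand solves (1) with $f=0$ and $u=\hat g$. As $D\to\infty$, the summands separate from each other and from the trap. The residual of $\Sigma$ in (1) therefore tends to zero in $L^2$, uniformly for $t\ge0$. Also $\|\Sigma_j(0)\|\to\|\psi^0_j\|$. Steer $\psi^0$ to the normalized $\Sigma(0)$ at time $T$, and apply (F1) on the following interval of length $T_*$. ∎

By (15), the remainder, which includes radiation and atoms left in the trap, has squared norm less than $\epsilon^2$. The solitons need not come in mirror pairs. For instance, almost the whole cloud can leave as a single vector soliton in a chosen direction.

The other two tasks considered in [5] correspond to other targets. One species can be extracted with efficiency arbitrarily close to one while the other is returned to its initial profile. No incoming soliton is needed, and the ratio of atom numbers is arbitrary.

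If the fixed intraspecies forces are attractive, one can instead target an alternating array of solitons with its first member moving. This is the initial condition for a supersoliton [16]. It is obtained without tuning $g_{11}$ or $g_{22}$ and without a switched wall.

### C. Experimental considerations

By (F1), each control tolerates sufficiently small errors in the initial state, the trap and the pulse shape. In particular, its jumps can be replaced by smooth ramps. We have not estimated these tolerances.

The construction uses nested limits and gives no useful bound on $|u|$. It also relies on structure at very short wavelengths in the trap or the initial state. The resulting pulses must be expected to violate the conditions for the one-dimensional mean-field description, and to amplify noise along with the seed. The theorem establishes what Eq. (1) allows, but the pulse sequence is not a laboratory proposal.

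## VI. Discussion

For a generic trap or initial profile, the model of [5] imposes no limit on the efficiency of soliton emission, or on the number, velocities and phases of the emitted solitons. There is no minimal preparation time either. Among all states, only the two conserved atom numbers restrict which can be approximated. The mass difference, which prevented a simple count of solitons in [5], is what allows one parameter to address the two species separately.

Three questions are left open. If both the trap and the initial profile are exactly Gaussian, parity excludes general targets, and we have not decided whether all even targets can be approximated. The estimate (15) holds on an arbitrarily long but finite interval, chosen in advance, and we do not prove it for all later times. Finally, it would be useful to know the best efficiency attainable with a given bound on the strength and bandwidth of $g_{12}(t)$.
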